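\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\ihat}{\hat{\iota}}
\DeclareMathOperator{\mcg}{Map}

\title{Artin relations between multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend De Pool's theorem on braided multitwists to Artin relations of every odd length, with no assumption on the signs of the twists. For length five we obtain a complete classification on every orientable surface except the closed one of genus four. We also show that the analogous classification is false for length four and for every length greater than five.
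\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type, with punctures and boundary allowed, and let $\mcg(S)$ denote its mapping class group. Two elements $x,y$ of a group satisfy the \emph{Artin relation of length $\ell$} if
\[
\underbrace{xyx\cdots}_{\ell}=\underbrace{yxy\cdots}_{\ell}.
\]
We call the least such $\ell$ the \emph{period} of the pair. Length three is the braid relation. De Pool \cite{DP} proved that two multitwists satisfying it consist of a common multitwist together with disjoint pairs $\delta_{a_i}^{n_i},\delta_{b_i}^{n_i}$, where $n_i=\pm1$ and $a_i,b_i$ meet once. Here $\delta_c$ is the Dehn twist along $c$. The subject of this article is the same problem for longer relations. We begin with the known solutions.

\begin{example}\label{ex:chain}
Let $c_1,\dots,c_{2g}$ be a chain of curves: consecutive curves meet once and the others are disjoint. The multitwists $\delta_{c_1}\delta_{c_3}\cdots\delta_{c_{2g-1}}$ and $\delta_{c_2}\delta_{c_4}\cdots\delta_{c_{2g}}$ have period $2g+1$, see \cite{Mo}. We refer to this pair, and to the pair of their inverses, as an \emph{even chain}.
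\end{example}

\begin{example}\label{ex:dynkin}
More generally, take multitwists $\tau_A,\tau_B$ whose exponents all have one and the same sign. Replace each curve of exponent $n$ by $|n|$ parallel copies, and let $\Gamma$ be the graph with a vertex for each copy and an edge for each intersection point. If $\Gamma$ is one of the diagrams $\mathsf A_n$ ($n\geq2$), $\mathsf D_n$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, we say that the pair is of \emph{Dynkin type}. Its period is then the Coxeter number of $\Gamma$ (Proposition \ref{prop:dynkin}).
\end{example}

Solutions on disjoint subsurfaces can be multiplied together, so we first cut a pair into pieces. Put the sets of curves $A$ and $B$ of $\tau_A$ and $\tau_B$ in minimal position. Each connected component $A_i\cup B_i$ of their union that contains an intersection point gives a pair of factors $(\tau_{A_i},\tau_{B_i})$, which we call a \emph{block}. Its \emph{support} $S_i$ is a closed regular neighbourhood of $A_i\cup B_i$ together with all the complementary unpunctured disks.

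Our main result determines the supports for every odd length.

\begin{theorem}\label{thm:odd}
Let $\ell\geq3$ be odd, and let $\tau_A,\tau_B\in\mcg(S)$ be multitwists satisfying the Artin relation of length $\ell$. Then
\[
\tau_A=\tau_{A_1}\cdots\tau_{A_k}\tau_C,\qquad \tau_B=\tau_{B_1}\cdots\tau_{B_k}\tau_C,
\]
where the $(\tau_{A_i},\tau_{B_i})$ are the blocks and the curves of $\tau_C$ are disjoint from their supports $S_i$. The period $d_i\geq 3$ of each block divides $\ell$. After collapsing the boundary components of $S_i$ to points, $(\tau_{A_i}\tau_{B_i})^{d_i}$ becomes a hyperelliptic involution. Moreover, one of the following holds:
\begin{enumerate}
\item every $S_i$ has genus $(d_i-1)/2$ and at most one boundary component;
\item $k=1$, $d_1\geq5$, and $S=S_1$ is closed of genus $d_1-1$.
\end{enumerate}
In case (1), a block is an even chain if and only if no set of one or two curves of $A_i$ separates $S$. This is always the case when $d_i\leq5$.
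\end{theorem}

For $\ell=3$ this is De Pool's theorem. For a given $\ell$, case (2) concerns finitely many closed surfaces. We do not know whether it ever occurs (see Remark \ref{rmk:exception}), and it is the reason for the excluded surface in the next statement.

\begin{corollary}\label{cor:five}
Suppose that $S$ is not the closed surface of genus four. Two multitwists in $\mcg(S)$ satisfy the Artin relation of length five if and only if
\begin{align*}
\tau_A&=(\delta_{a_1}\delta_{a_1'})^{n_1}\cdots(\delta_{a_k}\delta_{a_k'})^{n_k}\,\tau_C,\\
\tau_B&=(\delta_{b_1}\delta_{b_1'})^{n_1}\cdots(\delta_{b_k}\delta_{b_k'})^{n_k}\,\tau_C,
\end{align*}
where $n_i\in\{-1,1\}$ and the $a_i,b_i,a_i',b_i'$ are chains, disjoint from each other and from the curves of the multitwist $\tau_C$.
\end{corollary}

Under a hypothesis on the complementary regions we can classify the solutions for all lengths, odd or even.

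\begin{theorem}\label{thm:nodisk}
Let $\tau_A,\tau_B\in\mcg(S)$ be multitwists and let $\ell\geq3$. Assume that every intersection point of $A$ with $B$ is a corner of some component of $S\setminus(A\cup B)$ that is not an unpunctured disk. Then $\tau_A,\tau_B$ satisfy the Artin relation of length $\ell$ if and only if the following hold:
\begin{itemize}
\item every block is of Dynkin type, with Coxeter number dividing $\ell$;
\item if $\ell$ is odd, the factors of $\tau_A$ and $\tau_B$ outside the blocks are equal.
\end{itemize}
\end{theorem}

It would be natural to expect all blocks to be of Dynkin type. This fails for every length greater than two, other than three and five.

\begin{theorem}\label{thm:exotic}
Let $\ell=4$ or $\ell\geq6$. There are a surface $S$ and multitwists $\tau_A,\tau_B\in\mcg(S)$ satisfying the Artin relation of length $\ell$, such that some curve of $A$ intersects a curve of $B$ whose exponent has the opposite sign. In particular, the pair has a block that is not of Dynkin type.
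\end{theorem}

We give two applications of Theorem \ref{thm:odd}. The first one holds on every surface.

\begin{corollary}\label{cor:genus}
Let $\ell=q_1\cdots q_r\geq3$, where the $q_j>1$ are powers of distinct odd primes. Then $\mcg(S)$ contains a pair of multitwists of period $\ell$ if and only if the genus of $S$ is at least $\sum_j(q_j-1)/2$.
\end{corollary}

The second one concerns the Artin group $\mathcal A(\mathsf H_n)$, $n=3,4$. It has generators $s_1,\dots,s_n$, where $s_1,s_2$ satisfy the relation of length five, $s_j,s_{j+1}$ satisfy the braid relation for $j\geq2$, and the remaining pairs commute. The next result says that its representations by multitwists come from the foldings $\mathsf D_6\to\mathsf H_3$ and $\mathsf E_8\to\mathsf H_4$, see \cite{Cr}.

\begin{corollary}\label{cor:H}
Suppose that $S$ is not the closed surface of genus four, and that the homomorphism $\varphi\colon\mathcal A(\mathsf H_n)\to\mcg(S)$ sends some $s_j$ to a multitwist. Then there are a multitwist $\tau_C$ and signs $\epsilon_i=\pm1$ with
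\[
\varphi(s_j)=\tau_C\prod_{i=1}^k(\delta_{c_{ij}}\delta_{c'_{ij}})^{\epsilon_i}\qquad(1\leq j\leq n).
\]
For each $i$, the family $(c_{ij},c'_{ij})_j$ has intersection graph $\mathsf D_6$ if $n=3$ and $\mathsf E_8$ if $n=4$. These families are disjoint from each other and from $C$.
\end{corollary}

In the $\mathsf D_6$ case the two short arms are allowed to be the same curve.

For positive multitwists, Artin relations are understood through Thurston's construction \cite{Th}. Leininger \cite{Le}, following work of Hamidi-Tehrani \cite{HT}, used it to decide when two positive multitwists generate a free group. Mortada \cite{Mo} constructed relations of every length from Crisp's foldings \cite{Cr}. Thurston's construction is not available when a multitwist has exponents of both signs. Products of twists with mixed signs, including periodic ones, were studied by Hironaka \cite{Hi}. To our knowledge, \cite{DP} is the only earlier classification for an Artin relation of length $\ell\geq3$ that allows arbitrary signs.

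The proof in \cite{DP} is a case analysis based on Ivanov's intersection formula. One of its steps shows that $(\tau_A\tau_B)^3$, applied to a curve of $B$, reverses its algebraic intersection numbers with $A$. Lemma \ref{lem:eigen} below is a version of this observation for all odd lengths, and we combine it with the Riemann--Hurwitz formula. We use De Pool's theorem itself only to exclude $d_1=3$ from case (2).

\section{Preliminaries}

Curves are simple and closed, bound neither a disk nor a once-punctured disk, and are taken up to isotopy. Mapping classes preserve the orientation and fix the boundary pointwise. A multitwist is a product $\tau_A=\prod_{a\in A}\delta_a^{n_a}$ over distinct, pairwise disjoint curves, with $n_a\neq0$. The mapping class $\tau_A$ determines $A$ and the exponents \cite[Lemma 3.17]{FM}. Hence a mapping class that commutes with $\tau_A$ permutes $A$ and preserves the exponents. In homology,
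\begin{equation}\label{eq:homology}
(\tau_A-1)v=\sum_{a\in A}n_a\,\ihat(v,[a])\,[a],\qquad\text{and so}\qquad(\tau_A-1)^2=0.
\end{equation}

\subsection{Artin relations}

Given elements $x,y$ of a group, put $\phi=xy$ and
\[
x_{2j}=\phi^{-j}x\phi^j,\qquad x_{2j+1}=\phi^{-j}y\phi^j .
\]
The Artin relation of length $\ell$ is equivalent to $x_\ell=x_0$. Since $x_kx_{k+1}=\phi$ for all $k$, each term of this sequence determines its neighbours. Therefore a pair of period $d$ satisfies the relation of length $\ell$ exactly when $d$ divides $\ell$, and $\phi^d$ commutes with $x$ and $y$. If $d=2m+1$ is odd, we set $\Delta=\phi^mx=y\phi^m$. Then
\begin{equation}\label{eq:Delta}
\Delta x\Delta^{-1}=y,\qquad \Delta^2=\phi^d,\qquad\langle x,y\rangle=\langle\phi,\Delta\rangle .
\end{equation}

\subsection{Blocks}

Write $\tau_A=\tau_{A_0}\tau_{A_1}\cdots\tau_{A_k}$ and $\tau_B=\tau_{B_0}\tau_{B_1}\cdots\tau_{B_k}$, where the indices $i\geq1$ correspond to the blocks. A disk contains no curve, so the supports $S_i$ are disjoint from each other and from $A_0\cup B_0$.

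\begin{lemma}\label{lem:blocks}
The pair $\tau_A,\tau_B$ satisfies the Artin relation of length $\ell$ if and only if every block does and, in case $\ell$ is odd, $\tau_{A_0}=\tau_{B_0}$.
\end{lemma}

\begin{proof}
Let $x_j$ be the sequence of the pair $(\tau_A,\tau_B)$ and $x_j^{(i)}$ that of $(\tau_{A_i},\tau_{B_i})$. Then $x_j=\prod_ix_j^{(i)}$. For $i\geq1$, every curve of $x^{(i)}_j$ lies in $S_i$ and has non-zero intersection number with another curve in $S_i$. So it is not a curve of any $x^{(i')}_{j'}$ with $i'\neq i$. It follows that $x_\ell=x_0$ if and only if $x_\ell^{(i)}=x_0^{(i)}$ for all $i$. Finally, the sequence $x^{(0)}_j$ alternates between $\tau_{A_0}$ and $\tau_{B_0}$.
\end{proof}

Fix a block, and let $\Sigma$ be the closed surface obtained from its support $S_i$ by collapsing each boundary component to a marked point. If $S_i$ is a closed torus we mark one point off the curves, which changes neither the mapping class group nor the set of curves. We write $\mcg(\Sigma)$ for the mapping class group fixing each marked point, and $x,y\in\mcg(\Sigma)$ for the two multitwists of the block.

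No boundary component of $S_i$ bounds a disk. Thus non-peripheral curves of $S_i$ are isotopic in $S$ if and only if they are isotopic in the marked surface $\Sigma$, and their intersection numbers in the two surfaces agree. The equation $x_\ell=x_0$ is an equality of sets of such curves with exponents. Hence the block satisfies the same Artin relations in $\mcg(S)$ and in $\mcg(\Sigma)$.

\begin{lemma}\label{lem:finite}
If a block satisfies an Artin relation, then $\phi=xy\in\mcg(\Sigma)$ is non-trivial and has finite order. It is represented by a homeomorphism $f$ of the same order, which is an isometry of a complete finite-area hyperbolic metric on the complement of the marked points.
\end{lemma}

\begin{proof}
The multitwists $x$ and $y$ have different curves, so $\phi\neq1$. If $d$ is the period, then $\phi^d$ commutes with $x$ and $y$, so it permutes their curves. These curves fill $\Sigma$, so $\phi^d$ has finite order by the Alexander method \cite[Proposition 2.8]{FM}. The last assertion is Nielsen realization for cyclic groups \cite[Theorem 7.1]{FM}.
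\end{proof}

\subsection{Blocks with a single sign}

The next proposition is essentially contained in \cite{Th,Le,Cr}.

\begin{proposition}\label{prop:dynkin}
A block whose exponents all have the same sign satisfies the Artin relation of length $\ell$ if and only if it is of Dynkin type with Coxeter number dividing $\ell$. If $\ell$ is odd, such a block is an even chain.
\end{proposition}

\begin{proof}
Passing to inverses, we assume that the exponents are positive. Let $\mu$ be the spectral radius of the graph $\Gamma$ of Example \ref{ex:dynkin}. Thurston's construction \cite[Section 5]{Le} gives a homomorphism $\langle x,y\rangle\to\mathrm{PSL}_2(\mathbb R)$ with
\[
x\mapsto X=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad
y\mapsto Y=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]
Suppose that the relation holds. Then $XY$ has finite order, so $\mu<2$. The connected graphs of spectral radius less than $2$ are the diagrams of types $\mathsf A,\mathsf D,\mathsf E$, and for them $\mu=2\cos(\pi/h)$, with $h$ the Coxeter number.

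The element $U=\left(\begin{smallmatrix}\mu&-1\\1&0\end{smallmatrix}\right)$ is elliptic of order $h$, and $U^2=XY$ and $U^{-1}XU=Y$ in $\mathrm{PSL}_2(\mathbb R)$. Thus $x_k$ is sent to $U^{-k}XU^k$. No non-trivial elliptic element commutes with $X$, so $h$ divides $\ell$.

Conversely, the twists along the vertices of $\Gamma$ satisfy the relations of the Artin group of $\Gamma$. In that group, the products over the two colour classes of $\Gamma$ satisfy the relation of length $h$, both sides being the fundamental element \cite[Lemma 5.8]{BS}.

The only diagrams with odd Coxeter number are the $\mathsf A_{2g}$. In them no two vertices have the same neighbours, so there are no parallel copies.
\end{proof}

\section{Proof of Main Results}

In Sections \ref{sec:support} and \ref{sec:chains} we fix a block of odd period $d$. We keep the notation $\Sigma,x,y,\phi,\Delta,f$, and we let $g$ be the genus of $\Sigma$. Note that $d\geq3$, since $x\neq y$. Homology is always that of the closed surface $\Sigma$.

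\subsection{Supports are hyperelliptic}\label{sec:support}

The first lemma is the standard computation of the irreducible representations of a dihedral Hecke algebra. The signs of the twists play no role in it.

\begin{lemma}\label{lem:eigen}
Let $\lambda\neq1$ be an eigenvalue of $\phi$ on $H_1(\Sigma;\mathbb C)$. Then $\lambda^d=-1$ and $\lambda\neq-1$.
\end{lemma}

\begin{proof}
The eigenvalue $\lambda$ occurs in some composition factor $W$ of the representation of $\langle x,y\rangle$. On $W$, put $N=x-1$ and $M=y-1$, so that $N^2=M^2=0$ by \eqref{eq:homology}. If $N=0$, then $M=0$ by \eqref{eq:Delta}, and $\lambda=1$. So $N\neq0$.

Choose an eigenvector $v$ of $NM$ in the image of $N$. Then $Nv=0$, and the span of $v$ and $Mv$ is invariant. It is therefore all of $W$, and $\dim W=2$. In particular $x$ and $y$ act by elements of $\mathrm{SL}(W)$. These are distinct, as otherwise the line spanned by $v$ would be invariant. Hence $\Delta$ is not a scalar on $W$.

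On the other hand $\Delta^2=\phi^d$ is central, so it is a scalar by Schur's lemma. The identity $\Delta^2=\operatorname{tr}(\Delta)\Delta-1$ now gives $\operatorname{tr}\Delta=0$ and $\phi^d=-1$ on $W$. Thus $\lambda^d=-1$ and $\phi$ is diagonalizable. If $\lambda=-1$, then $\phi=-1$ on $W$. Then $\Delta=\pm x$ would have trace $\pm2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:support}
The homeomorphism $f$ has order $2d$, and $\rho=f^d$ is a hyperelliptic involution. The fixed points of $\rho$ form exactly two orbits of $f$, and one of the following holds:
\begin{enumerate}
\item[(a)] the orbits have sizes $1$ and $d$, we have $d=2g+1$, and $\Sigma$ has at most one marked point, which is then the orbit of size $1$;
\item[(b)] both orbits have size $d$, we have $g=d-1$, and $\Sigma$ has no marked point.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g=0$, there are at least four marked points, because $\Sigma$ contains intersecting curves. A periodic map of the sphere fixing them is the identity, which contradicts Lemma \ref{lem:finite}. So $g\geq1$. The group $\langle f\rangle$ then acts faithfully on homology. This is \cite[Theorem 6.8]{FM} for $g\geq2$, and it holds for $g=1$ because $f$ fixes a marked point.

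By Lemma \ref{lem:eigen}, it follows that $f^{2d}=1$ and $f^d\neq1$. So $f$ has order $2e$ for some divisor $e$ of $d$, and $f^e=f^d$. Then $\phi^e$ commutes with $x$, that is, $x_{2e}=x_0$. Hence $d$ divides $2e$, and $e=d$.

Lemma \ref{lem:eigen} also shows that $f$, $f^2$ and $\rho$ have the same fixed subspace in $H_1(\Sigma;\mathbb C)$. Consequently, the three surfaces $\Sigma/\langle f\rangle$, $\Sigma/\langle f^2\rangle$ and $\Sigma/\langle\rho\rangle$ have the same genus $g_0$. Let $r$ be the number of branch points of the double cover $\Sigma/\langle f^2\rangle\to\Sigma/\langle f\rangle$. The Riemann--Hurwitz formula reads
\[
2-2g_0=2(2-2g_0)-r,\qquad\text{that is,}\qquad r=2-2g_0.
\]
An orbit of $f$ is a branch point when its stabilizer is not contained in $\langle f^2\rangle$. As $d$ is odd, this means that the stabilizer contains $\rho$. Thus $r$ is the number of orbits of $f$ in the fixed set of $\rho$.

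If $g_0=1$, then $\rho$ acts freely with quotient a torus. So $\Sigma$ is a torus and $f$ fixes all of its homology, which is impossible. Therefore $g_0=0$ and $r=2$. In particular $\rho$ is hyperelliptic, with $2g+2\geq4$ fixed points.

On the sphere $\Sigma/\langle\rho\rangle$ the map $f$ induces a rotation of order $d$, whose orbits have size $1$ or $d$. So $2g+2$ equals $1+d$ or $2d$. Finally, every marked point is fixed by $f$, so it is an orbit of size $1$ in the fixed set of $\rho$.
\end{proof}

\begin{remark}\label{rmk:exception}
Periodic maps as in (b) do arise as products of two multitwists of period $d$. Take two disjoint even chains of $d-1$ curves, with opposite signs, in the closed surface of genus $d-1$. That pair has two blocks. What we have not been able to exclude, for $d\geq5$, is that such a map also comes from a single block.
\end{remark}

\subsection{Recognizing chains}\label{sec:chains}

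Assume now that we are in case (a) and that $g\geq2$. In this section $A$ denotes the set of curves of $x$, realized as geodesics. The isometry $\rho$ represents $\phi^d$, so it permutes $A$ and preserves the exponents.

Let $P=\Sigma/\langle\rho\rangle$ be the quotient sphere, marked at its $d+1$ branch points. We write the set of branch points as $O\cup\{\infty\}$, where $O$ is the orbit of size $d$. Forgetting the marked point of $\Sigma$ and applying the Birman--Hilden homomorphism \cite[Section 9.4]{FM}, we obtain a homomorphism $z\mapsto\bar z$ from $\langle x,y\rangle$ to the mapping class group of $P$, in which branch points may be permuted. An orbit of $\rho$ in $A$, with exponent $n$, is of one of three kinds:
\begin{itemize}
\item A curve reversed by $\rho$. It projects to an arc joining two branch points, and contributes to $\bar x$ the $n$-th power of the half twist along that arc.
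\item A curve on which $\rho$ acts freely. It separates $\Sigma$ and projects to a curve with an odd number of branch points on each side. It contributes the $2n$-th power of the twist along its image.
\item Two curves exchanged by $\rho$. Their union separates $\Sigma$ and projects to a curve with an even number of branch points on each side. They contribute the $n$-th power of the twist along their image.
\end{itemize}

The same description applies to $y$. So $\bar x$ and $\bar y$ permute the branch points as involutions, and the product of these involutions is a $d$-cycle on $O$. Each of them conjugates this cycle to its inverse, and hence fixes $\infty$. Since $d$ is odd, we can identify $O$ with $\integers/d$ so that $\bar\phi$ acts by $j\mapsto j+1$ and $\bar x$ acts by $j\mapsto-j$.

It follows that $A$ contains curves $a_1,\dots,a_g$, with odd exponents $n_1,\dots,n_g$, such that $a_j$ projects to an arc joining $j$ and $-j$. We call the other orbits of $\rho$ in $A$ \emph{extra}. An extra orbit of the first kind projects to an arc from $0$ to $\infty$, and has even exponent. So every extra orbit $\gamma$ contributes to $\bar x$ a power $w_\gamma\neq0$ of the twist along a closed curve of $P$. We let $U_\gamma\subset O$ be the set of points that this curve separates from $\infty$.

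The next two lemmas constrain the exponents.

\begin{lemma}\label{lem:linking}
The number
\[
n_j+2\sum_\gamma w_\gamma\,\bigl|U_\gamma\cap(U_\gamma+2j)\bigr|
\]
does not depend on $j\in\{1,\dots,g\}$.
\end{lemma}

\begin{proof}
The stabilizer of $\infty$ in the mapping class group of $P$ is the braid group on the points of $O$ modulo its centre, which is generated by the full twist. Consider the braids whose permutation has the form $t\mapsto\pm t+c$. For such a braid, let $\kappa_j$ be the signed number of crossings between strands whose starting points differ by $\pm2j$. The permutations considered preserve differences up to sign, so $\kappa_j$ is a homomorphism to $\integers$.

On the full twist $\kappa_j$ takes the value $2d$, for every $j$. Hence $\kappa_j-\kappa_{j'}$ defines a homomorphism $\langle\bar x,\bar y\rangle\to\integers$. It vanishes, because by \eqref{eq:Delta} this group is generated by the elements $\bar\phi$ and $\bar\Delta$ of finite order.

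On the twist along a curve that encloses $U\subset O$, the value of $\kappa_j$ is $2|U\cap(U+2j)|$. For $U=\{t,-t\}$ with $1\leq t\leq g$, this is $2$ if $t=j$ and $0$ otherwise. Thus, on the product of twists that represents $\bar x^2$, the value of $\kappa_j$ is twice the number in the statement.
\end{proof}

The complement in $P$ of the images of $a_1,\dots,a_g$ is connected and contains branch points. So the complement of $a_1,\dots,a_g$ in $\Sigma$ is connected, and their classes are half of a symplectic basis of $H=H_1(\Sigma;\integers)$. Let $L$ be their span. The class of any $c\in A$ is orthogonal to $L$, so it lies in $L$. We regard it as a column vector in the basis $[a_1],\dots,[a_g]$.

\begin{lemma}\label{lem:unimodular}
The matrix $Q=\sum_{c\in A}n_c\,[c][c]^T$ has determinant $\pm1$.
\end{lemma}

\begin{proof}
Since $\rho$ acts on $H$ as $-1$, the number $1$ is not an eigenvalue of $\phi$. By Lemma \ref{lem:eigen}, the characteristic polynomial of $\phi$ is a product of cyclotomic polynomials $\Phi_{2e}$ with $e>1$ odd. Each of them has value $1$ at $1$, so $\phi-1$ is invertible over $\integers$. From $\phi-1=(x-1)y+(y-1)$ we obtain
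\[
H=(x-1)H+(y-1)H.
\]
The first summand lies in $L$, and the second has the same rank as the first by \eqref{eq:Delta}. So both have rank $g$ and the sum is direct. This forces $(x-1)H=L$. By \eqref{eq:homology}, $Q$ is up to sign the matrix of $x-1\colon H/L\to L$.
\end{proof}

\begin{proposition}\label{prop:chain}
Consider a block as in Proposition \ref{prop:support}(a). If $g\leq2$, or if no set of one or two curves of $x$ separates $\Sigma$, then the block is an even chain.
\end{proposition}

\begin{proof}
Since $y$ is conjugate to $x$, Proposition \ref{prop:dynkin} reduces us to showing that the exponents of $x$ have a single sign. If $g=1$, then $x$ has only one curve. So let $g\geq2$.

Suppose first that there is at most one extra orbit $\gamma$, and that $U_\gamma=O\setminus\{0\}$ if there is one. Put $w=w_\gamma$, or $w=0$ if there is none. We have $|U_\gamma\cap(U_\gamma+2j)|=d-2$ for all $j$, so Lemma \ref{lem:linking} gives $n_1=\dots=n_g=:n$.

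The disk containing $U_\gamma$, cut along the $g$ arcs, lifts homeomorphically to $\Sigma$. So each curve of $\gamma$ has class $\pm v$, for one vector $v$ with all entries $\pm1$. The exponents of these curves add up to $2w$. Hence $Q=nI+2w\,vv^T$, and Lemma \ref{lem:unimodular} gives
\[
n^{g-1}(n+2gw)=\pm1 .
\]
As $g\geq2$, we conclude that $n=\pm1$ and $w=0$. So there is no extra orbit, and $x$ has a single sign.

If no set of one or two curves of $A$ separates, then the only possible extra orbit lies over an arc from $0$ to $\infty$. The previous argument applies.

It remains to treat $g=2$. Removing the images of $a_1$ and $a_2$ and the points $0,\infty$ from $P$ leaves a four-holed sphere. Distinct geodesics of $A$ are essential and not isotopic. So the closed curves attached to the extra orbits are non-peripheral, disjoint and pairwise non-isotopic in this four-holed sphere. Thus there is at most one extra orbit $\gamma$, and the only case not yet covered is $U_\gamma=\{0,t,-t\}$ with $t\in\{1,2\}$.

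In this case $\gamma$ is a separating curve, with exponent $m\neq0$, and $w_\gamma=2m$. It is null-homologous, so $Q$ is diagonal, and $n_1,n_2\in\{-1,1\}$ by Lemma \ref{lem:unimodular}. The numbers $|U_\gamma\cap(U_\gamma+2j)|$ for $j=1,2$ are $1$ and $2$ in some order. Lemma \ref{lem:linking} then gives $|n_1-n_2|=4|m|\geq4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Lemma \ref{lem:blocks} gives the decomposition, with $\tau_C=\tau_{A_0}=\tau_{B_0}$, and shows that each $d_i$ divides $\ell$. Proposition \ref{prop:support} provides the hyperelliptic involution.

If some block is in case (b), then its support is closed and equals $S$. Its period is not $3$: by the main theorem of \cite{DP}, recalled in the introduction, a block of period $3$ consists of two curves meeting once, and these do not fill a surface of genus two. This is case (2).

Otherwise all blocks are in case (a), which is case (1). Since $S_i$ then has at most one boundary component, a set of curves of $A_i$ separates $S$ if and only if it separates $\Sigma$. Proposition \ref{prop:chain} gives the two sufficient conditions for being an even chain. Conversely, the curves $A_i$ of an even chain are independent in the homology of $\Sigma$, so no subset of them separates.
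\end{proof}

Corollary \ref{cor:five} is the case $\ell=5$, together with Example \ref{ex:chain} and Lemma \ref{lem:blocks} for the converse.

\begin{proof}[Proof of Corollary \ref{cor:genus}]
By Lemma \ref{lem:blocks}, a pair of odd period $\ell$ has $\ell=\operatorname{lcm}(d_1,\dots,d_k)$. So every $q_j$ divides some $d_i$. The inequality $uv-1\geq(u-1)+(v-1)$ for positive integers then yields $\sum_i(d_i-1)\geq\sum_j(q_j-1)$. In both cases of Theorem \ref{thm:odd}, the disjoint subsurfaces $S_i$ have genus at least $(d_i-1)/2$. This proves the bound. Conversely, a surface of that genus contains disjoint even chains of $q_1-1,\dots,q_r-1$ curves, and their product has period $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
The generators are conjugate, so each $\varphi(s_j)$ is a multitwist. Let $E_j$ be its set of curves. The curves of commuting multitwists have intersection number zero, so $E_j$ is disjoint from $E_{j'}$ when $|j-j'|\geq2$.

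By Theorem \ref{thm:odd}, the common part $C_j=E_j\cap E_{j+1}$ is the set of curves of $E_j$ disjoint from $E_{j+1}$. It is also the set of curves of $E_{j+1}$ disjoint from $E_j$. Since $C_j$ is disjoint from $E_{j+2}$, we get $C_j\subset C_{j+1}$, and symmetrically $C_{j+1}\subset C_j$. So there is a single common part $C$.

The curves of $E_1\cup E_2$ outside $C$ form chains of four curves, each with a constant exponent $\pm1$. For $2\leq j<n$, the curves of $E_j\setminus C$ and $E_{j+1}\setminus C$ are matched in pairs that meet once and have equal exponents, and there are no other intersections. Thus a tail of $n-2$ curves is attached to the second and to the fourth curve of each chain. The result is a tree with one branch point and arms of lengths $1$, $n-2$ and $n$. This is $\mathsf D_6$ for $n=3$ and $\mathsf E_8$ for $n=4$.
\end{proof}

\subsection{Signs at a puncture}

We now allow any length. The following argument uses Nielsen's action on the circle at infinity, in the way familiar from right-veering maps \cite{HKM}.

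\begin{lemma}\label{lem:corner}
Suppose that a block satisfies an Artin relation. Let $a$ be a curve of $x$ and $b$ a curve of $y$. If they meet at a corner of a complementary region in $\Sigma$ that contains a marked point, then their exponents have the same sign.
\end{lemma}

\begin{proof}
Remove the marked points, and isotope the union of the curves to the union of their geodesic representatives \cite[Lemma 2.9]{FM}. Lift the given region to $\mathbb H^2$. The lift contains a horoball, centred at a point $\xi$. It lies in a component $R$ of the complement of the lifted curves of $x$, and in a component $R'$ of the complement of the lifted curves of $y$. At a lift of the corner, a lift $\tilde a\subset\partial R$ of $a$ crosses a lift $\tilde b\subset\partial R'$ of $b$. Let $I$ and $I'$ be the open intervals of $\partial\mathbb H^2$ that $\tilde a$ and $\tilde b$ cut off from $R$ and $R'$. Their closures do not contain $\xi$.

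Represent $x$ by twists in thin collars, and let $\tilde x$ be the lift that is the identity on $R$ outside the collars. Define $\tilde y$ in the same way from $R'$. Both fix $\xi$. Moreover $\tilde x$ fixes the endpoints of $I$, and $\tilde y$ those of $I'$.

Let $R''$ be the region adjacent to $R$ across $\tilde a$. On $R''$, outside the collars, $\tilde x$ agrees with $t^{n_a}$. Here $t$ is the generator of the stabilizer of $\tilde a$ whose direction along $I$ is fixed by the handedness of Dehn twists. Choose an ideal point $\eta\in I$ of $R''$. The points $t^k\eta$ subdivide $I$, and $\tilde x(t^k\eta)=t^{k+n_a}\eta$. Hence $\tilde x$ moves every point of $I$ in one direction, which depends only on the sign of $n_a$. The same holds for $\tilde y$ on $I'$.

The closed interval $J=\overline{I\cap I'}$ has one endpoint in $I\cap\partial I'$ and the other in $I'\cap\partial I$. Suppose that the signs are opposite. Then either both $\tilde x$ and $\tilde y$ map $J$ properly into itself, or both of their inverses do. So the same is true of $\tilde x\tilde y$ or of its inverse.

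By Lemma \ref{lem:finite}, some positive power of $\tilde x\tilde y$ acts on $\partial\mathbb H^2$ as a deck transformation. This transformation fixes the cusp $\xi$, so it is the identity or has no other fixed point. In neither case can it, or its inverse, map $J$ properly into itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodisk}]
The conditions are sufficient by Lemma \ref{lem:blocks} and Proposition \ref{prop:dynkin}. Conversely, assume that the relation holds. A disk complementary to a block contains no curve, so it is a component of $S\setminus(A\cup B)$. The hypothesis therefore implies that every intersection point of a block is a corner of a region of $\Sigma$ with a marked point. A block is connected, so by Lemma \ref{lem:corner} all its exponents have the same sign. Lemma \ref{lem:blocks} and Proposition \ref{prop:dynkin} finish the proof.
\end{proof}

\subsection{Blocks that are not of Dynkin type}

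We say that a pair of multitwists is \emph{mixed} if a curve of one intersects a curve of the other whose exponent has the opposite sign. Both constructions below start with a known solution $(x,y)$ and replace it by $(x\psi,\psi^{-1}y)$. This does not change the product $\phi$.

\begin{lemma}\label{lem:lantern}
There are mixed pairs satisfying the Artin relation of length $10$, and of length $2g+1$ for every $g\geq3$.
\end{lemma}

\begin{proof}
Let $S$ be a regular neighbourhood of a chain $c_1,\dots,c_{2g}$ with $g\geq2$, and let $x,y$ be the positive multitwists of Example \ref{ex:chain}. Let $u$ be the boundary of a neighbourhood of $c_1\cup c_2$. It is disjoint from every $c_j$ other than $c_3$.

A neighbourhood of $c_1\cup c_2\cup c_3$ is a torus with two boundary curves $e,e'$. Cutting it along $c_1$ gives a four-holed sphere, in which $c_3$ and $u$ meet twice. The lantern relation \cite[Proposition 5.1]{FM} provides a curve $w$ in this sphere with
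\begin{equation}\label{eq:lantern}
\delta_{c_3}\delta_u=\delta_{c_1}^2\delta_e\delta_{e'}\delta_w^{-1}.
\end{equation}
The two copies of $c_1$ lie on the same side of $u$, so they lie on opposite sides of $w$. They are joined by the arc $c_2$. Hence $i(w,c_2)$ is odd.

Let $g=2$. By \eqref{eq:lantern},
\[
x\delta_u=\delta_{c_1}^3\delta_e\delta_{e'}\delta_w^{-1}\qquad\text{and}\qquad\delta_u^{-1}y=\delta_u^{-1}\delta_{c_2}\delta_{c_4}
\]
are multitwists. They form a mixed pair, because of $w$ and $c_2$. The element $\phi^5$ is the image of the central full twist of the braid group on five strands. So it preserves each $c_j$, and hence $u$. Therefore it commutes with $x\delta_u$, which is the relation of length $10$.

Let $g\geq3$, and let $v$ be the boundary of a neighbourhood of $c_{2g-1}\cup c_{2g}$. The only $c_j$ that meets $v$ is $c_{2g-2}$, so $v$ is disjoint from a neighbourhood of $c_1\cup c_2\cup c_3$. Put $\psi=\delta_u\delta_v^{-1}$. By \eqref{eq:lantern},
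\[
x\psi=\delta_{c_1}^3\delta_e\delta_{e'}\delta_w^{-1}\,\delta_{c_5}\cdots\delta_{c_{2g-1}}\,\delta_v^{-1}
\]
is a multitwist. The lantern relation for $\delta_v\delta_{c_{2g-2}}$, at the other end of the chain, shows in the same way that $\psi^{-1}y$ is a multitwist. In it $c_2$ has exponent $1$, so the pair is mixed.

The element $\Delta=\phi^gx=y\phi^g$ is the image of the fundamental braid, so it sends $c_j$ to $c_{2g+1-j}$. It exchanges $u$ and $v$, and thus $\Delta\psi=\psi^{-1}\Delta$. This says that $\phi^g(x\psi)=(\psi^{-1}y)\phi^g$, which is the relation of length $2g+1$.
\end{proof}

\begin{lemma}\label{lem:ladder}
The closed surface of genus two carries mixed pairs satisfying the Artin relations of lengths $4$ and $6$.
\end{lemma}

\begin{proof}
Regard the surface as the double cover of the sphere $\mathbb R^2\cup\{\infty\}$ branched at the six points of $\{0,1,2\}\times\{0,1\}$. Let $r_j$ be the curve over the segment $\{j\}\times[0,1]$. Let $b,a$ be the curves over $[0,1]\times\{1\}$ and $[1,2]\times\{1\}$, and let $b',a'$ be those over $[0,1]\times\{0\}$ and $[1,2]\times\{0\}$.

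Suppose that $p,q,p',q'$ lie over the sides of one of the two unit squares, in cyclic order, and put $h=\delta_p\delta_{p'}^{-1}$. Then $\delta_{p'}^{-1}$ takes one of $q,q'$ to the curve over a diagonal of the square, and $\delta_p$ takes that curve to the other one. If, say, $h\cdot q=q'$, then
\[
h\,(\delta_q\delta_{q'}^{-1})^m=\delta_{q'}^m\,h\,\delta_{q'}^{-m}\qquad(m\in\integers).
\]
So in either case $h(\delta_q\delta_{q'}^{-1})^m$ is conjugate to $h$ by a power of $\delta_q$ or of $\delta_{q'}$.

For $m\in\{1,2\}$, set
\[
x=\delta_a\delta_{a'}^{-1},\qquad y=(\delta_b\delta_{b'}^{-1})^m,\qquad\psi=\delta_{r_0}\delta_{r_1}^{-1}\delta_{r_2}.
\]
We apply the previous observation to the right square. Since $r_0$ is disjoint from $a,a',r_1,r_2$, the element $x\psi$ is conjugate to the multitwist $\delta_a\delta_{a'}^{-1}\delta_{r_0}$. We then apply it to the left square, with $h=\delta_{r_1}\delta_{r_0}^{-1}$. Since $r_2$ is disjoint from $b,b',r_0,r_1$, the element $\psi^{-1}y$ is conjugate to the multitwist $\psi^{-1}$.

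The braid relation gives $(\delta_a\delta_b^2)^2=(\delta_a\delta_b)^3$. So for both values of $m$,
\[
\phi^{4-m}=(\delta_a\delta_b)^3(\delta_{a'}\delta_{b'})^{-3}.
\]
Both $(\delta_a\delta_b)^3$ and $(\delta_{a'}\delta_{b'})^3$ project to the twist along the curve of the sphere that separates the two rows of branch points. Hence $\phi^{4-m}$ is the class of a deck transformation. It acts as $-1$ on homology, so it is the hyperelliptic involution. In particular it commutes with $x\psi$, and the pair $(x\psi,\psi^{-1}y)$ satisfies the relation of length $2(4-m)$.

The two curves of $x\psi$ with positive exponent span a Lagrangian subspace of the rational homology, and $x\psi$ fixes it pointwise. The same is true of the two curves of $\psi^{-1}y$ with negative exponent. If the pair were not mixed, these Lagrangian subspaces would be orthogonal, hence equal. Then $\phi$ would fix a non-zero class, although $\phi^{4-m}$ acts as $-1$.
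\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
The number $\ell$ is a multiple of $4$, of $6$, of $10$, or of an odd number greater than $5$. An Artin relation implies those whose length is a multiple of its own, so Lemmas \ref{lem:lantern} and \ref{lem:ladder} provide the required pair.
\end{proof}

\end{document}
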